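# The Price of Being Sequential in Probabilistic λ-calculus

Claude

*Autonomous unpublished manuscript*

### The Contextual Preorder is Undecidable on Normal Forms, and Applicative Similarity is its Parallel Counterpart

**Abstract.** In the untyped probabilistic λ-calculus with head reduction, contextual equivalence coincides with applicative bisimilarity and is decidable on finite normal forms. Curzi and Pagani showed that probabilistic applicative similarity (PAS) is strictly finer than the contextual preorder, and conjectured that parallel disjunction closes the gap.

We prove that no effective refinement of PAS can close it: the contextual preorder is undecidable on finite normal forms. It is $\Pi^0_1$-complete on terms made of three nested layers of random tuples, and the same terms give the result for lazy call-by-name and for call-by-value.

We then settle the conjecture. If parallel disjunction is given to the contexts only, PAS is fully abstract, and it is decidable on finite normal forms. If the compared terms may use it too, the conjecture is false, and even the full abstraction of bisimilarity is lost.

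## 1 Introduction

In the probabilistic λ-calculus $\Lambda_\oplus$, the term $M\oplus N$ behaves as $M$ or as $N$ according to a fair coin, so a term converges with some probability. The *contextual preorder* $M\le_{\rm cxt}N$ says that replacing $M$ by $N$ never lowers this probability, whatever the surrounding program. Its symmetric part is the *contextual equivalence* $=_{\rm cxt}$. Both relations quantify over all contexts, and one would like descriptions that are easier to check.

For the equivalence under head reduction this has been achieved. Leventis characterises it as the equality of probabilistic Nakajima trees [15]. Fully abstract denotational models are given in [6, 16]. Curzi and Pagani [10] prove that it is *probabilistic applicative bisimilarity* (PAB), the probabilistic version [11] of Abramsky's relation [1]. In particular, the equivalence of two finite normal forms is decided by comparing their trees.

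The preorder behaves differently. The natural candidate, *probabilistic applicative similarity* (PAS), is sound but not complete. The counterexample of [10] is
$$M\triangleq\lambda x.\,x(\mathbf\Omega\oplus\mathbf I),\qquad N\triangleq\lambda x.\,(x\mathbf\Omega\oplus x\mathbf I).\tag{1}$$
A context may evaluate the argument of $x$ as often as it likes, but it does not survive a divergence. The probability that $w\ge1$ evaluations all succeed is $2^{-w}$ for $M$ and $\frac12$ for $N$, and indeed $M\le_{\rm cxt}N$. PAS instead asks to match $x(\mathbf\Omega\oplus\mathbf I)$ with better terms, and $x\mathbf\Omega$ is not one. Thus contexts compare moments, whereas PAS compares distributions.

There are two ways to try to repair the mismatch. One can look for a more liberal notion of simulation, or one can make the contexts stronger. The second way succeeds in call-by-value [9], by means of Plotkin's parallel disjunction [21], and it is conjectured in [10] to succeed for head reduction too. This paper determines the outcome of both.

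Our main result is an obstruction to the first. **The contextual preorder is undecidable on finite normal forms** (Theorem 9). The terms involved have no recursion, and no β-redex apart from $\mathbf\Omega$. They are like those in (1), with one more layer of tuples. Hence no method based on finite, checkable certificates can be sound and complete even for them (Corollary 10). This has no analogue in the deterministic untyped calculus, where such terms are compared by inspecting their Böhm trees [3]. The proof applies at once to head reduction, lazy call-by-name and call-by-value. It also shows that the Larsen–Skou testing preorder is undecidable on finite *acyclic* labelled Markov chains (Corollary 11).

The closest earlier result we know is by Murawski and Ouaknine [20]. For second-order probabilistic Idealized Algol, a language with state and iteration, equivalence is decidable and refinement is not. Their source of undecidability is the theory of probabilistic automata, which needs loops. We have no loops, and the only unbounded resource is the number of times a context evaluates a subterm. In this respect our result is closer to Loader's theorem on finitary PCF [17]. We reduce from Hilbert's tenth problem, and we turn polynomials into linear combinations by taking products of structures, as is done for homomorphism counts in [12, 13]. The new ingredient is a telescoping identity that forces a context to perform $0,1,\dots,n-1$ evaluations in $n$ separate experiments (Lemma 7). This makes $\binom n2$, and so multiplication, available.

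What about stronger contexts? The answer depends on who may use the new operator. On $\Lambda_\oplus$, **PAS is exactly the preorder induced by contexts with parallel disjunction** (Theorem 19), and it is decidable on finite normal forms (Corollary 20). So the undecidability is due to sequentiality. On the extended calculus, however, **the conjecture fails**, for similarity and for bisimilarity, whichever notion of value is chosen (Theorem 21).

On the technical side, the argument of [9] cannot be reused for Theorem 19, since it lets a context copy a term after evaluating it. We keep the tests with disjunction of van Breugel et al. [5], but we run them on Nakajima trees and define them only in the limit, by a Böhm-out with permutators [3, 15]. Soundness uses a step-indexed relation in the style of [2, 4]. Three routine proofs are given in the Appendix.

**Notation.** A distribution on a countable set is a map $\mathscr D$ into $[0,1]$ whose mass $\sum\mathscr D$ is at most $1$. We write $\mathscr D(X)$ for the mass of a subset $X$, and $\mathcal R(X)$ for the image of $X$ under a relation $\mathcal R$. Sums and products over a multiset count multiplicities. For $a,b\in[0,1]$ we set $a\vee b\triangleq1-(1-a)(1-b)$. A *stack* $\vec L$ is a finite sequence of terms, and $M\sigma$ is the result of a capture-free simultaneous substitution $\sigma$.

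## 2 Preliminaries

### 2.1 The Calculus and its Contextual Preorders

The terms of $\Lambda_\oplus$ and the *finite normal forms* are given respectively by
$$M,N::=x\mid\lambda x.M\mid MN\mid M\oplus N,\qquad F::=\mathbf\Omega\mid F\oplus F\mid\lambda x.F\mid yF_1\dots F_m,$$
where $\mathbf\Omega\triangleq(\lambda x.xx)(\lambda x.xx)$. We set $\mathbf I\triangleq\lambda x.x$. A *head normal form* (hnf) is a term $\lambda x_1\dots x_p.\,yM_1\dots M_m$ with $p,m\ge0$.

We consider three strategies $s$.

| $s$ | evaluation contexts $\mathcal E$ | final terms |
|---|---|---|
| head | $\lambda x_1\dots x_p.\,[\cdot]\vec L$ | hnfs |
| lazy call-by-name | $[\cdot]\vec L$ | abstractions |
| call-by-value | $[\cdot]$, $\ \mathcal EL$, $\ (\lambda x.P)\mathcal E$ | abstractions |

The term $\mathcal E[(\lambda x.P)Q]$ steps to $\mathcal E[P[Q/x]]$, where call-by-value requires $Q$ to be an abstraction. The term $\mathcal E[P\oplus Q]$ steps to $\mathcal E[P]$ or $\mathcal E[Q]$, each with probability $\frac12$. The last two strategies, which follow [11] and [7], evaluate closed terms only.

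Let $\Pr^s_m(T)$ be the probability that $T$ reaches a final term within $m$ steps, and let $\Pr^s(T)$ be its supremum over $m$. We write $M\le^sN$ if $\Pr^s(\mathcal C[M])\le\Pr^s(\mathcal C[N])$ for every context $\mathcal C$ (every closing one, for the last two strategies). The preorder $\le_{\rm cxt}$ is $\le^{\rm head}$.

We write $[\![M]\!](H)$ for the probability that the head reduction of $M$ ends in the hnf $H$. Head steps are stable under substitution, so
$$[\![M\sigma]\!]=\sum_H[\![M]\!](H)\cdot[\![H\sigma]\!].\tag{2}$$

### 2.2 Probabilistic Applicative Similarity

A *simulation* on a labelled Markov chain with transition probabilities $\mathcal P$ is a preorder $\mathcal R$ such that $a\,\mathcal R\,b$ implies $\mathcal P(a,l,X)\le\mathcal P(b,l,\mathcal R(X))$, for all labels $l$ and sets of states $X$.

The chain of [10] has as states the closed terms and a marked copy $\widetilde H$ of each closed hnf $H$. A term $M$ moves by the label $\tau$ to $\widetilde H$ with probability $[\![M]\!](H)$. The marked copy of $\lambda x.H$ moves by a closed term $L$ to $H[L/x]$ with probability $1$. PAS, written $\precsim$, is the largest simulation on this chain, and PAB is its symmetric part. Open terms are compared by abstracting their free variables.

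**Proposition 1** ([10]). *Let $M,N,L$ be closed terms.*

1. *$M\precsim N$ if and only if $[\![M]\!](X)\le[\![N]\!]({\precsim}(X))$ for all sets $X$ of closed hnfs.*
2. *If $M\precsim N$ then $ML\precsim NL$.*
3. *If $[\![M]\!]=[\![N]\!]$ then $[\![ML]\!]=[\![NL]\!]$.*
4. *PAB coincides with $=_{\rm cxt}$.*

Inequalities as in point 1 will be used through the following observation.

**Lemma 2.** *Suppose $\mathscr D(X)\le\mathscr E(\mathcal R(X))$ for all $X$. Let $f,g$ take values in $[0,1]$, with $f(a)\le g(b)$ whenever $a\,\mathcal R\,b$. Then $\sum_a\mathscr D(a)f(a)\le\sum_b\mathscr E(b)g(b)$.*

*Proof.* For $u\in[0,1]$ we have $\mathcal R(\{f>u\})\subseteq\{g>u\}$, so $\mathscr D(\{f>u\})\le\mathscr E(\{g>u\})$. Integrate over $u$. ∎

## 3 Undecidability

We first isolate a class of normal forms on which contexts reduce to finite tests. We then show that comparing the outcomes of all tests is as hard as solving Diophantine equations.

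### 3.1 Data Terms and their Tests

Fix $r\ge1$, and set $r_1\triangleq0$, $r_2\triangleq1$, $r_3\triangleq r$.

**Definition 1** (Data terms). For $j\in\{1,2,3\}$, a *tuple of level $j$* is a term
$$\langle A_1,\dots,A_{r_j}\rangle\triangleq\lambda k.\,k\,(\lambda d.A_1)\dots(\lambda d.A_{r_j}),$$
where the $A_i$ are data terms of level $j-1$. The only tuple of level 1 is $\langle\rangle=\mathbf I$. A *data term of level $j$* is a complete binary tree of sums, of height at least 1, each of whose leaves is $\mathbf\Omega$ or a tuple of level $j$. We write $A(V)$ for the proportion of leaves of $A$ equal to the tuple $V$.

Data terms are closed finite normal forms. The dummy abstractions $\lambda d$ serve only to delay evaluation in call-by-value.

**Definition 2** (Tests). A *test of level $j$* is a sequence $t=(B_1,\dots,B_{r_j})$ of finite multisets of tests of level $j-1$. Its value on tuples and on data terms of level $j$ is
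$$\operatorname{val}(\langle A_1,\dots,A_{r_j}\rangle,t)\triangleq\prod_i\prod_{u\in B_i}\operatorname{val}(A_i,u),\qquad\operatorname{val}(A,t)\triangleq\sum_VA(V)\operatorname{val}(V,t).$$

There is just one test of level 1, and its value on $A$ is $A(\mathbf I)$. A test of level 2 is therefore a natural number $w$. A test of level 3 is a sequence $\vec W=(W_1,\dots,W_r)$ of finite multisets of natural numbers.

**Example 1.** Let $A_p$ be a data term of level 1 with $A_p(\mathbf I)=p$. The terms in (1) correspond to the data terms $\langle A_{1/2}\rangle\oplus\langle A_{1/2}\rangle$ and $\langle A_0\rangle\oplus\langle A_1\rangle$. The test $w$ gives them the values $2^{-w}$ and $\frac12(0^w+1)$.

**Lemma 3.** *For every test $t$ there is a closed context $\mathcal C_t$ such that $\Pr^s(\mathcal C_t[A])=\operatorname{val}(A,t)$, for all strategies $s$ and all data terms $A$ of the level of $t$.*

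*Proof.* Let $t=(B_1,\dots,B_{r_j})$, and list the pairs $(i,u)$ with $u\in B_i$, with multiplicities, as $(i_1,u_1),\dots,(i_n,u_n)$. With $y_1,\dots,y_{r_j}$ fresh, define
$$\mathsf{run}_t(X,K)\triangleq X\big(\lambda y_1\dots y_{r_j}.\,\mathsf{run}_{u_1}(y_{i_1}\mathbf I,\ \dots\ \mathsf{run}_{u_n}(y_{i_n}\mathbf I,K)\dots)\big).$$
We show by induction on $j$ that $\Pr^s(\mathsf{run}_t(A,K))=\operatorname{val}(A,t)\Pr^s(K)$ for closed $K$.

The term $A$ is in evaluation position, so it is first replaced by a uniformly chosen leaf. The leaf $\mathbf\Omega$ contributes $0$. If $j=1$, a tuple leaves us with $\mathbf IK$, which converges with the same probability as $K$. If $j>1$, a tuple $\langle A_1,\dots,A_{r_j}\rangle$ passes $\lambda d.A_i$ to $y_i$. Each $(\lambda d.A_i)\mathbf I$ steps to $A_i$ when it reaches evaluation position. So $n$ uses of the induction hypothesis give the probability $\prod_h\operatorname{val}(A_{i_h},u_h)\cdot\Pr^s(K)$.

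Take $\mathcal C_t\triangleq\mathsf{run}_t([\cdot],\mathbf I)$. ∎

For the converse we must keep track of all the subterms that a context has obtained so far. We use an invariant on distributions of vectors of terms, an idea found in the environmental bisimulations of [22] and in the tuple-based distances of [8].

A *template* is a term $T$ with extra constants $a_1,\dots,a_n$, each having a level. If $\vec A$ is a vector of data terms of those levels, $T[\vec A]$ is obtained by replacing each $a_i$ with $A_i$. For finitely supported distributions $\mu,\nu$ on such vectors, write $\mu\trianglelefteq\nu$ if
$$\sum_{\vec A}\mu(\vec A)\prod_i\prod_{u\in B_i}\operatorname{val}(A_i,u)\ \le\ \sum_{\vec A}\nu(\vec A)\prod_i\prod_{u\in B_i}\operatorname{val}(A_i,u)\tag{3}$$
for all finite multisets $B_1,\dots,B_n$ of tests of the corresponding levels.

**Lemma 4.** *Let $\mu\trianglelefteq\nu$, and let $T$ be a template, closed unless $s$ is head reduction. Then for all $m$,*
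$$\sum_{\vec A}\mu(\vec A)\Pr\nolimits^s_m(T[\vec A])\le\sum_{\vec A}\nu(\vec A)\Pr\nolimits^s(T[\vec A]).$$

*Proof.* By induction on $m$, for all $n,\mu,\nu,T$. Data terms are closed and are sums, so we treat the constants as non-values and decompose $T$ according to $s$. There are three cases, each holding uniformly for all the instances $T[\vec A]$. In the last two no instance is final, so there we may assume $m>0$.

(a) *$T$ is final.* The two sides are the masses of $\mu$ and $\nu$. Use (3) with all $B_i$ empty.

(b) *$T=\mathcal E[R]$, where $R$ is a sum or a β-redex of the strategy.* All instances perform the corresponding step. Apply the induction hypothesis to the reduct of $T$, or to its two reducts and take the average.

(c) *$T=\mathcal E[a_i]$, with $a_i$ of level $j$.* Take new constants $b_1,\dots,b_{r_j}$ of level $j-1$, and let $T'\triangleq\mathcal E[\langle b_1,\dots,b_{r_j}\rangle]$. The other occurrences of $a_i$ stay in place. Define
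$$\mu'(\vec A,\vec A')\triangleq\mu(\vec A)\cdot A_i(\langle\vec A'\rangle),$$
and define $\nu'$ from $\nu$ in the same way. The instance of (3) for $\mu',\nu'$ and multisets $\vec B,\vec B'$ is the instance for $\mu,\nu$ in which the test $\vec B'$ is added to $B_i$. Hence $\mu'\trianglelefteq\nu'$.

In $T[\vec A]$, choosing a leaf of $A_i$ takes at least one step, and the leaf $\mathbf\Omega$ diverges. Therefore
$$\Pr\nolimits^s_m(T[\vec A])\le\sum_{\vec A'}A_i(\langle\vec A'\rangle)\Pr\nolimits^s_{m-1}(T'[\vec A,\vec A']),$$
and equality holds when the step bounds are dropped. The induction hypothesis for $\mu',\nu',T'$ concludes. ∎

**Proposition 5.** *Let $M,N$ be data terms of the same level, and let $s$ be any of the three strategies. Then $M\le^sN$ if and only if $\operatorname{val}(M,t)\le\operatorname{val}(N,t)$ for all tests $t$.*

*Proof.* One direction is Lemma 3. For the other, the point masses at $M$ and $N$ satisfy (3), since inequalities between non-negative numbers can be multiplied. Apply Lemma 4 to the template $\mathcal C[a_1]$ and let $m\to\infty$. ∎

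### 3.2 From Tests to Arithmetic

**Definition 3** (Expressions). An *exponential sum* is a function $f(w)=b_1^w+\dots+b_k^w$ on $\mathbb N$, where $k\ge1$ and the bases $b_h$ are positive integers, not necessarily distinct. A *monomial* is a function on tests of level 3 of the form
$$\Phi(\vec W)=\prod_{j=1}^r\prod_{w\in W_j}f_j(w),$$
where the $f_j$ are exponential sums. An *expression* is a linear combination of monomials with integer coefficients.

Exponential sums are closed under pointwise product and include the constant $1$. So the same is true of monomials, and expressions form a ring of integer-valued functions whose operations are effective.

**Lemma 6.** *From an expression $Q$ one can compute data terms $M,N$ of level 3 such that $\operatorname{val}(N,\vec W)-\operatorname{val}(M,\vec W)$ has the same sign as $Q(\vec W)$ for every $\vec W$.*

*Proof.* Write $Q$ as the sum of a list $Q^+$ of monomials minus the sum of a list $Q^-$, with repetitions allowed. Let $q\ge2$ be a power of two that bounds the lengths of both lists, all the bases, and the number of summands of each exponential sum involved. Every data term below has exactly $q$ leaves, and the unspecified ones are $\mathbf\Omega$.

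For a base $b$, let $\ulcorner b\urcorner$ have $b$ leaves $\mathbf I$. For $f(w)=\sum_hb_h^w$, let $\ulcorner f\urcorner$ have the leaves $\langle\ulcorner b_1\urcorner\rangle,\dots,\langle\ulcorner b_k\urcorner\rangle$. Then $\operatorname{val}(\ulcorner f\urcorner,w)=f(w)/q^{w+1}$.

For a monomial $\Phi$ given by $f_1,\dots,f_r$, the tuple $V_\Phi\triangleq\langle\ulcorner f_1\urcorner,\dots,\ulcorner f_r\urcorner\rangle$ therefore has value $\Phi(\vec W)/q^{\|\vec W\|}$, where $\|\vec W\|\triangleq\sum_j\sum_{w\in W_j}(w+1)$. The denominator does not depend on $\Phi$.

Let $N$ have the leaves $V_\Phi$ for $\Phi$ in $Q^+$, and let $M$ have those for $\Phi$ in $Q^-$. The difference of their values is $Q(\vec W)/q^{1+\|\vec W\|}$. ∎

Write $|W|$ for the number of elements of a multiset $W$ and $\Sigma W$ for their sum. Both $2^{|W_j|}$ and $2^{\Sigma W_j}$ are monomials, obtained from $f_j(w)=1^w+1^w$ and $f_j(w)=2^w$. So expressions can state linear equations between the numbers $|W_j|$ and $\Sigma W_j$. The next lemma lets them tie these two numbers by a quadratic relation.

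**Lemma 7** (Staircase Lemma). *Let $g(w)\triangleq4^w+1$, and let $W$ be a multiset of $n$ natural numbers. Then*
$$2\prod_{w\in W}g(w+1)=(4^n+1)\prod_{w\in W}g(w)\tag{4}$$
*if and only if $W=\{0,1,\dots,n-1\}$.*

*Proof.* By Zsigmondy's theorem [23], for every $k\ge1$ the number $4^k-1$ has a prime factor that divides no $4^h-1$ with $1\le h<k$. Take $k=2w$ with $w\ge1$. That prime divides $(4^w-1)g(w)$ but not $4^w-1$, so it divides $g(w)$. It does not divide $g(v)$ for $1\le v<w$, because $g(v)$ divides $4^{2v}-1$. It is odd, so it does not divide $g(0)=2$.

Thus each $g(w)$, including $g(0)$, has a prime factor that divides no earlier $g(v)$. It follows that a finite multiset $U$ is determined by $\prod_{u\in U}g(u)$. Indeed, given two multisets with the same product, cancel their common elements. If anything remained, the new prime of the largest remaining element would divide only one side.

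As $2=g(0)$ and $4^n+1=g(n)$, equation (4) is equivalent to the equality of multisets
$$\{0\}\uplus\{w+1\mid w\in W\}=\{n\}\uplus W.$$
Let $c(v)$ be the multiplicity of $v$ in $W$, and put $c(-1)=0$. The equality says that $c(v)-c(v-1)=[v=0]-[v=n]$ for all $v\ge0$, where brackets denote truth values. Its only solution is $c(v)=[v<n]$. ∎

**Lemma 8.** *From a polynomial $P$ with integer coefficients one can compute $r$ and an expression $Q$ such that $P$ has a zero in the natural numbers if and only if $Q(\vec W)<0$ for some $\vec W$. The number $r$ depends only on the number of unknowns and the degree of $P$.*

*Proof.* Introduce an unknown for each product of unknowns up to the degree of $P$. Then $P=0$ becomes a system of linear equations and of equations $x_ix_j=x_l$. Replace each of the latter, using a new unknown $x_h$, with
$$x_h=x_i+x_j,\qquad\binom{x_h}2=\binom{x_i}2+\binom{x_j}2+x_l .$$
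Let $x_1,\dots,x_r$ be all the unknowns. After moving negative terms across, each equation $e$ of the system has the form
$$\alpha_0+\sum_j\Big(\alpha_jx_j+\beta_j\binom{x_j}2\Big)=\alpha'_0+\sum_j\Big(\alpha'_jx_j+\beta'_j\binom{x_j}2\Big)$$
with coefficients in $\mathbb N$. Associate with $e$ the expression
$$D_e(\vec W)\triangleq2^{\alpha_0+\sum_j(\alpha_j|W_j|+\beta_j\Sigma W_j)}-2^{\alpha'_0+\sum_j(\alpha'_j|W_j|+\beta'_j\Sigma W_j)}.$$
Let $S_j(\vec W)$ be the difference of the two sides of (4) for $W=W_j$. It is an expression, because $g(w)$ and $g(w+1)=4\cdot4^w+1$ are exponential sums and $4^{|W_j|}$ is a monomial. Set
$$Q\triangleq\sum_jS_j^2+\sum_eD_e^2-1.$$

Since the values are integers, $Q(\vec W)<0$ exactly when all $S_j$ and all $D_e$ vanish at $\vec W$. By Lemma 7, the $S_j$ vanish exactly when each $W_j$ is $\{0,\dots,x_j-1\}$ for some $x_j\in\mathbb N$. In that case $|W_j|=x_j$ and $\Sigma W_j=\binom{x_j}2$, so the $D_e$ vanish exactly when $x_1,\dots,x_r$ solve the system. ∎

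### 3.3 The Undecidability Theorem

**Theorem 9** (Undecidability). *There is an $r$ such that, for each of the three strategies $s$, the relation $\le^s$ on data terms of level 3 is $\Pi^0_1$-complete. In particular, $\le_{\rm cxt}$ is undecidable on closed finite normal forms.*

*Proof.* The values of tests are computable rationals, so the relation is $\Pi^0_1$ by Proposition 5.

By the Davis–Putnam–Robinson–Matiyasevich theorem [18], there is an integer polynomial $P(n,\vec x)$ such that the set of those $n$ for which $P(n,\cdot)$ has a zero in the natural numbers is $\Sigma^0_1$-complete. Apply Lemma 8 and then Lemma 6 to $P(n,\cdot)$, using one bound on the degree for all $n$. This computes data terms $M_n,N_n$, with $r$ independent of $n$. By Proposition 5, $M_n\le^sN_n$ if and only if $P(n,\cdot)$ has no zero. ∎

A $\Pi^0_1$-complete set is not recursively enumerable, so we have:

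**Corollary 10.** *No recursively enumerable relation agrees with $\le^s$ on closed finite normal forms. In particular, no proof system with finite, checkable proofs is sound and complete for $\le^s$ on them, and no model whose order is semi-decidable on them is inequationally fully abstract.*

The theorem has a counterpart that does not mention terms. The tests of Larsen and Skou [14], in the form used in [5, 7], are $\theta::=\omega\mid l.\theta\mid(\theta_1,\dots,\theta_n)$. At a state $a$, the test $\omega$ succeeds with probability $1$. The test $l.\theta$ succeeds with probability $\sum_b\mathcal P(a,l,b)\Pr(b,\theta)$. A sequence succeeds with the product of the probabilities of its components.

**Corollary 11.** *Given two states $a,b$ of a finite acyclic labelled Markov chain with rational probabilities, it is undecidable whether $\Pr(a,\theta)\le\Pr(b,\theta)$ for all $\theta$. This holds even for a fixed set of labels and paths of length at most 3.*

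*Proof.* Take as states two data terms $M,N$ of level 3 and the tuples occurring in them. Let $\mathcal P(M,0,V)=M(V)$, and likewise for $N$. Let $\mathcal P(\langle A_1,\dots,A_{r_j}\rangle,i,V)=A_i(V)$ for $1\le i\le r_j$.

Every $\theta$ amounts to a product of tests $l.\theta'$. By induction on $j$, on the tuples of level $j$ each $\theta$ either vanishes identically or computes some $\operatorname{val}(\cdot,t)$, and every $t$ arises in this way. So at $M$ and $N$ the tests compute zero or a finite product of functions $\operatorname{val}(\cdot,t)$, and each single such function occurs. Apply Proposition 5 and Theorem 9. ∎

## 4 Full Abstraction

From now on the strategy is head reduction. We show that PAS is the preorder induced on $\Lambda_\oplus$ by parallel contexts, passing through a similarity on Nakajima trees. Section 4.5 treats terms that are themselves parallel.

### 4.1 Parallel Disjunction and Tree Similarity

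The calculus $\Lambda_\oplus^\parallel$ adds the construct $[P\parallel Q]\rightarrowtail R$ (see [8, 9]). When it reaches head position, it runs $P$ and $Q$ in parallel with independent coins, and continues as $R$ if one of them converges. The *convergence probability* is $\pi\triangleq\sup_n\pi_n$, where $\pi_n\triangleq0$ for $n\le0$ and, for $n\ge0$,
$$\begin{aligned}
\pi_{n+1}(y\vec L)&\triangleq1, &\pi_{n+1}((\lambda x.P)Q\vec L)&\triangleq\pi_n(P[Q/x]\vec L),\\
\pi_{n+1}(\lambda x.P)&\triangleq\pi_n(P), &\pi_{n+1}((P\oplus Q)\vec L)&\triangleq\tfrac12\pi_n(P\vec L)+\tfrac12\pi_n(Q\vec L),
\end{aligned}$$
$$\pi_{n+1}\big(([P\parallel Q]\rightarrowtail R)\vec L\big)\triangleq\big(\pi_n(P)\vee\pi_n(Q)\big)\cdot\pi_n(R\vec L).$$
The sequence $\pi_n$ is non-decreasing, and $\pi$ satisfies the same equations without indices. We write $M\le^\parallel N$ if $\pi(\mathcal C[M])\le\pi(\mathcal C[N])$ for all contexts $\mathcal C$ of $\Lambda_\oplus^\parallel$.

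**Lemma 12.** *Let $T$, $\sigma$ and $\vec L$ be a term, a substitution and a stack of $\Lambda_\oplus^\parallel$, and let $M\in\Lambda_\oplus$.*

1. *$\pi_n(Tz)=\pi_n(T)$ for every variable $z$.*
2. *$\pi_n(M\sigma\vec L)\le\sum_H[\![M]\!](H)\,\pi_n(H\sigma\vec L)$.*
3. *$\pi(M\sigma\vec L)=\sum_H[\![M]\!](H)\,\pi(H\sigma\vec L)$.*

Point 1 allows us to *pad* a stack with variables. Point 3 gives $\pi(M)=\sum[\![M]\!]$ on $\Lambda_\oplus$, so $\pi$ extends the usual observation.

Let $H=\lambda x_1\dots x_p.\,yM_1\dots M_m$, and let $\vec z=z_1\dots z_\ell$ with $\ell\ge p$. The *opening* of $H$ by $\vec z$ is
$$H\cdot\vec z\triangleq(yM_1\dots M_m)[z_1/x_1,\dots,z_p/x_p]\;z_{p+1}\dots z_\ell .$$

**Definition 4** (Tree similarity). Let $\mathcal R$ be a relation on $\Lambda_\oplus$. For hnfs $H,H'$, write $H\,\widehat{\mathcal R}\,H'$ if there are distinct variables $\vec z$, not free in $H$ or $H'$, such that
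$$H\cdot\vec z=yM_1\dots M_m,\qquad H'\cdot\vec z=yN_1\dots N_m,\qquad M_i\,\mathcal R\,N_i\ \text{ for all }i.$$
The relation $\mathcal R$ is a *tree simulation* if $M\,\mathcal R\,N$ implies $[\![M]\!](X)\le[\![N]\!](\widehat{\mathcal R}(X))$ for all sets $X$ of hnfs. *Tree similarity* $\sqsubseteq$ is the union of all tree simulations.

The condition is monotone in $\mathcal R$, so $\sqsubseteq$ is its greatest fixed point. Two consequences will be used:
$$[\![M]\!]=[\![N]\!]\ \text{ implies }\ M\sqsubseteq N,\qquad\quad H\,\widehat\sqsubseteq\,H'\ \text{ implies }\ H\sqsubseteq H'.\tag{5}$$
The first holds because equality of semantics is a tree simulation. The second holds because $[\![H]\!]$ is the point mass at $H$.

### 4.2 Soundness

Define relations $\lhd_n$ on $\Lambda_\oplus^\parallel$ by induction on $n$. We set $T\lhd_nT'$ if
$$\pi_k(T\vec L)\le\pi(T'\vec L')\qquad\text{for all }1\le k\le n\text{ and all }\vec L\lhd_{k-1}\vec L'.$$
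Here stacks are related when they have equal length and related components. Substitutions are related pointwise. The relation $\lhd_0$ is total, the relations decrease as $n$ grows, and $z\lhd_nz$ for every variable $z$. Write $T\lhd T'$ if $T\sigma\lhd_nT'\sigma'$ for all $n$ and all $\sigma\lhd_n\sigma'$.

**Lemma 13.** *The relation $\lhd$ is reflexive and is preserved by all term constructors. Hence $T\lhd T'$ implies $T\le^\parallel T'$.*

**Lemma 14.** *For $M,N\in\Lambda_\oplus$, if $M\sqsubseteq N$ then $M\le^\parallel N$.*

*Proof.* By Lemma 13 it suffices to show that $M\sqsubseteq N$ and $\sigma\lhd_n\sigma'$ imply $M\sigma\lhd_nN\sigma'$. We use strong induction on $n$. Let $1\le k\le n$ and $\vec L\lhd_{k-1}\vec L'$. By Lemmas 12 and 2, it is enough to prove
$$\pi_k(H\sigma\vec L)\le\pi(H'\sigma'\vec L')\qquad\text{whenever }H\,\widehat\sqsubseteq\,H'.$$

Let $z_1\dots z_\ell$, $y$, $M_i$ and $N_i$ be as in Definition 4, and let $p$ be the number of leading abstractions of $H$. Pad both stacks to length at least $\ell$. Let $\rho$ be $\sigma$ updated by $z_i\mapsto L_i$ for $i\le\ell$, and let $\vec K$ be the rest of $\vec L$. Define $\rho'$ and $\vec K'$ likewise. Then
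$$\pi_k(H\sigma\vec L)=\pi_{k-p}\big(\rho(y)\,M_1\rho\dots M_m\rho\,\vec K\big),\qquad\pi(H'\sigma'\vec L')=\pi\big(\rho'(y)\,N_1\rho'\dots N_m\rho'\,\vec K'\big).$$

We may assume $k>p$. Since $\rho\lhd_{k-1}\rho'$, the induction hypothesis gives $M_i\rho\lhd_{k-1}N_i\rho'$. So it remains to check $\rho(y)\lhd_{k-p}\rho'(y)$. If $y$ is not among the $z_i$, this follows from $\sigma\lhd_n\sigma'$. If $y=z_i$, the head variable of $H$ is bound. Then $p\ge1$, and $L_i\lhd_{k-1}L'_i$ suffices. ∎

### 4.3 Tree Tests and the Böhm-out

Fix distinct variables $z^k_i$ for $k\ge0$ and $i\ge1$. For $j\ge1$, let $\Lambda_j$ be the set of terms of $\Lambda_\oplus$ whose free variables are among the $z^k_i$ with $k<j$. Let $H\in\Lambda_j$ be an hnf with $p$ abstractions and $m$ arguments, and put $d\triangleq m-p$. For every $\ell\ge p$,
$$H\cdot z^j_1\dots z^j_\ell=y\;\arg_1(H)\dots\arg_{\ell+d}(H),$$
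where $y$ and the terms $\arg_i(H)\in\Lambda_{j+1}$ do not depend on $\ell$. We call $(y,d)$ the *shape* of $H$ at depth $j$.

A *tree test of depth $j$* is a triple $t=(y,d,\varphi)$. Here $y$ is some $z^k_i$ with $k\le j$, $d$ is an integer, and $\varphi$ is a formula
$$\varphi::=\top\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid i.t',$$
where $i\ge1$ and $t'$ is a tree test of depth $j+1$. For $M\in\Lambda_j$ we set
$$\operatorname{val}(M,t)\triangleq\sum_{H\text{ of shape }(y,d)}[\![M]\!](H)\operatorname{val}(H,\varphi),\qquad\operatorname{val}(H,i.t')\triangleq\operatorname{val}(\arg_i(H),t').$$
The symbols $\top,\wedge,\vee$ are interpreted as $1$, the product, and the operation $\vee$ on $[0,1]$.

The next lemma adapts the testing characterisation of similarity in [5]. It uses the classical amplification of Moore and Shannon [19].

**Lemma 15.** *Let $M,N\in\Lambda_j$. If $\operatorname{val}(M,t)\le\operatorname{val}(N,t)$ for all tree tests $t$ of depth $j$, then $M\sqsubseteq N$.*

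*Proof.* Let $\mathcal R$ consist of the pairs that satisfy the hypothesis for some $j$. We show that it is a tree simulation. Fix such $M,N,j$. For hnfs $H,H'\in\Lambda_j$ of the same shape, write $H\preceq H'$ if $\operatorname{val}(H,\varphi)\le\operatorname{val}(H',\varphi)$ for all $\varphi$. The formulas $i.t'$ show that $H\preceq H'$ implies $H\,\widehat{\mathcal R}\,H'$.

It suffices to prove $[\![M]\!](X)\le[\![N]\!]({\preceq}(X))$ when $X$ is a finite non-empty subset of the set $Z$ of hnfs in $\Lambda_j$ of one shape $(y,d)$. The general case follows by taking suprema and summing over shapes, since different shapes have disjoint images.

Let $Y\subseteq Z\setminus{\preceq}(X)$ be finite. For $H\in X$ and $H'\in Y$, some formula has values $b$ at $H$ and $a$ at $H'$ with $a<b$. Choose $c$ with $a<c<b$. Take the disjunction of $\lceil c^{-n}\rceil$ copies of the conjunction of $n$ copies of this formula, and call it $\varphi^n_{H,H'}$. Its value is at most $\lceil c^{-n}\rceil a^n$ at $H'$ and at least $1-e^{-(b/c)^n}$ at $H$. These bounds tend to $0$ and $1$.

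So, given $\varepsilon>0$, for large $n$ the formula $\varphi\triangleq\bigvee_{H\in X}\bigwedge_{H'\in Y}\varphi^n_{H,H'}$ is at least $1-\varepsilon$ on $X$ and at most $\varepsilon$ on $Y$. With $t=(y,d,\varphi)$,
$$(1-\varepsilon)[\![M]\!](X)\le\operatorname{val}(M,t)\le\operatorname{val}(N,t)\le[\![N]\!](Z\setminus Y)+\varepsilon .$$
Let $\varepsilon\to0$, and then let $Y$ exhaust $Z\setminus{\preceq}(X)$. ∎

We now implement tree tests. A term may have hnfs of unbounded arity, so the implementation depends on a parameter $\ell$ and is exact only in the limit.

Fix a tree test of depth 1, and let $D$ be the largest depth occurring in it. Call *$\ell$-variables* the $z^k_i$ with $k\le D$ and $i\le\ell$, and number them as $y_1,\dots,y_G$. We take $\ell$ so large that every subtest $(y,d,\varphi)$ has the following properties: $y$ is an $\ell$-variable, $|d|\le\ell$, and $i\le\ell+d$ for each atom $i.t'$ of $\varphi$. Define the selectors and the tagged permutators
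$$S_{y_h}\triangleq\lambda v_1\dots v_G.\,v_h,\qquad U_y\triangleq\lambda u_1\dots u_{2\ell}\,k.\;k\,S_y\,u_1\dots u_{2\ell}.$$
Let $\sigma_\ell$ replace each $\ell$-variable $y$ with $U_y$.

For a subtest $t=(y,d,\varphi)$ of depth $j$, and a term $B$ in which $u_1,\dots,u_{2\ell}$ may occur free, define the stack
$$\mathsf{dec}_t(B)\triangleq U_{z^j_1}\dots U_{z^j_\ell}\ \ \mathbf\Omega^{\ell-d}\ \ (\lambda v\,u_1\dots u_{2\ell}.\,vB_1\dots B_G)\ \ \mathbf\Omega^{2\ell}.$$
Here $\mathbf\Omega^n$ stands for $n$ copies of $\mathbf\Omega$, and $B_h$ is $B$ if $y_h=y$ and $\mathbf\Omega$ otherwise.

An hnf in $\Lambda_j$ is *$\ell$-small* if it has at most $\ell$ abstractions and at most $\ell$ arguments, and its free variables are $\ell$-variables. For $j\le D$, every hnf in $\Lambda_j$ is $\ell$-small for all large $\ell$.

**Lemma 16** (Decoding). *Let $t=(y,d,\varphi)$ be a subtest of depth $j$, and let $H\in\Lambda_j$ be $\ell$-small. If $H$ has shape $(y,d)$, then $H\sigma_\ell\,\mathsf{dec}_t(B)$ reduces by head β-steps to*
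$$B[A_1/u_1,\dots,A_{2\ell}/u_{2\ell}]\;\mathbf\Omega^{2\ell},$$
*where $A_i=\arg_i(H)\sigma_\ell$ for $i\le\ell+d$, and $A_i=\mathbf\Omega$ otherwise. If $H$ has another shape, it reduces by such steps to a term $\mathbf\Omega\vec L$.*

*Proof.* Let $(y',d')$ be the shape of $H$, so that $|d'|\le\ell$. After the abstractions of $H$ have been consumed, the term is $U_{y'}$ applied, in order, to:

- the $\ell+d'\le2\ell$ terms $\arg_i(H)\sigma_\ell$;
- $\ell-d$ copies of $\mathbf\Omega$;
- the abstraction $K$ in $\mathsf{dec}_t(B)$, at position $2\ell+1+d'-d$;
- $2\ell$ further copies of $\mathbf\Omega$.

Since $d-d'\le2\ell$, there are at least $2\ell+1$ arguments, and $U_{y'}$ brings the one at position $2\ell+1$ to the head. If $d'\ne d$, that argument is $\mathbf\Omega$. If $d'=d$, we reach $K\,S_{y'}A_1\dots A_{2\ell}\,\mathbf\Omega^{2\ell}$. The selector $S_{y'}$ then picks the instance of $B$ if $y'=y$, and $\mathbf\Omega$ otherwise. ∎

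**Lemma 17.** *Let $M,N\in\Lambda_1$. If $M\le^\parallel N$ then $M\sqsubseteq N$.*

*Proof.* Fix a tree test of depth 1 and a new variable $\star$. Write $P\,;R$ for $[P\parallel\mathbf\Omega]\rightarrowtail R$. For the subtests $t=(y,d,\varphi)$ define stacks $\vec E_t\triangleq\mathsf{dec}_t(B_\varphi)$, where
$$B_\top\triangleq\star,\qquad B_{\varphi\wedge\psi}\triangleq B_\varphi\,;(B_\psi\,;\star),\qquad B_{\varphi\vee\psi}\triangleq[B_\varphi\parallel B_\psi]\rightarrowtail\star,\qquad B_{i.t'}\triangleq(u_i\vec E_{t'})\,;\star .$$
For every stack $\vec L$, the number $\pi(B_\varphi[\vec A/\vec u]\,\vec L)$ is the value of $\varphi$ when each atom $i.t'$ is read as $\pi(A_i\vec E_{t'})$.

We claim that, for every subtest $t$ of depth $j$ and every $P\in\Lambda_j$,
$$\lim_{\ell\to\infty}\pi(P\sigma_\ell\,\vec E_t)=\operatorname{val}(P,t).$$
The proof is by induction on $t$. By Lemma 12, $\pi(P\sigma_\ell\vec E_t)=\sum_H[\![P]\!](H)\,\pi(H\sigma_\ell\vec E_t)$. Fix $H$ and take $\ell$ large. By Lemma 16, $\pi(H\sigma_\ell\vec E_t)$ is $0$ if $H$ has the wrong shape. Otherwise it is the value of $\varphi$ with $i.t'$ read as $\pi(\arg_i(H)\sigma_\ell\,\vec E_{t'})$. By the induction hypothesis this tends to $\operatorname{val}(H,\varphi)$. Dominated convergence proves the claim.

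For the test $t$ fixed at the start, consider the context
$$\mathcal C_\ell\triangleq(\lambda z^0_1\dots z^0_\ell.[\cdot])\,U_{z^0_1}\dots U_{z^0_\ell}\,\vec E_t .$$
For large $\ell$ we have $\pi(\mathcal C_\ell[M])=\pi(M\sigma_\ell\vec E_t)$, and likewise for $N$. Passing to the limit gives $\operatorname{val}(M,t)\le\operatorname{val}(N,t)$. Lemma 15 concludes. ∎

The same decoder works inside the Markov chain of Section 2.2. No parallel operator is needed there, because one sampled hnf can be applied to several stacks.

**Lemma 18.** *Let $M,N\in\Lambda_1$. If $M\precsim N$ then $M\sqsubseteq N$.*

*Proof.* Fix a tree test of depth 1. For each subtest $t=(y,d,\varphi)$, define closed stacks of $\Lambda_\oplus$ by
$$\vec E_{t,0}\triangleq\mathsf{dec}_t(\lambda w_1\dots w_{2\ell}.\,\mathbf I),\qquad\vec E_{t,i}\triangleq\mathsf{dec}_t(\lambda w_1\dots w_{2\ell}.\,u_i).$$
For closed $A\in\Lambda_\oplus$, define by induction on $t$
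$$F^\ell_t(A)\triangleq\sum_V[\![A]\!](V)\cdot\Big(\sum[\![V\vec E_{t,0}]\!]\Big)\cdot F^\ell_\varphi(V),$$
where $F^\ell_\varphi(V)$ is the value of $\varphi$ when each atom $i.t'$ is read as $F^\ell_{t'}(V\vec E_{t,i})$.

The number $F^\ell_t(A)$ depends only on $[\![A]\!]$, and does so linearly. It is also monotone with respect to $\precsim$. This follows by induction on $t$: points 1 and 2 of Proposition 1 show that the last two factors are monotone in $V$, and then point 1 and Lemma 2 apply.

We claim that $F^\ell_t(P\sigma_\ell)$ tends to $\operatorname{val}(P,t)$ for $t$ of depth $j$ and $P\in\Lambda_j$. Again we use induction on $t$. By (2),
$$F^\ell_t(P\sigma_\ell)=\sum_H[\![P]\!](H)\,F^\ell_t(H\sigma_\ell).$$
Fix $H$ and take $\ell$ large. Then $[\![H\sigma_\ell]\!]$ is the point mass at one hnf $V$. Indeed, either $H\sigma_\ell$ is an hnf, or its head is a permutator applied to at most $\ell$ arguments. By point 3 of Proposition 1, $[\![V\vec L]\!]=[\![H\sigma_\ell\vec L]\!]$ for all closed stacks $\vec L$.

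By Lemma 16, $\sum[\![V\vec E_{t,0}]\!]$ is $1$ if $H$ has shape $(y,d)$ and $0$ otherwise. In the first case, $[\![V\vec E_{t,i}]\!]=[\![\arg_i(H)\sigma_\ell]\!]$ for each atom $i.t'$. The induction hypothesis and dominated convergence prove the claim.

Finally, let $\vec x$ list the free variables of $M$ and $N$, so that $\lambda\vec x.M\precsim\lambda\vec x.N$. Applying both sides to the terms $U_x$ preserves $\precsim$, and yields terms with the semantics of $M\sigma_\ell$ and $N\sigma_\ell$. So $F^\ell_t(M\sigma_\ell)\le F^\ell_t(N\sigma_\ell)$ for large $\ell$. In the limit $\operatorname{val}(M,t)\le\operatorname{val}(N,t)$, and Lemma 15 concludes. ∎

### 4.4 The Full Abstraction Theorem

**Theorem 19** (Full abstraction). *For all $M,N\in\Lambda_\oplus$,*
$$M\precsim N\iff M\sqsubseteq N\iff M\le^\parallel N.$$

*Proof.* Given $M$ and $N$, we can choose the variables $z^k_i$ so that $M,N\in\Lambda_1$. By Lemmas 14, 17 and 18, the relations $\sqsubseteq$ and $\le^\parallel$ coincide on $\Lambda_\oplus$ and contain $\precsim$.

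For the remaining inclusion, consider the preorder on the Markov chain that relates two closed terms, or two marked hnfs, when they are related by $\le^\parallel$. We check that it is a simulation.

For the label $\tau$, let $P\le^\parallel Q$. Then $P\sqsubseteq Q$, so $[\![P]\!](X)\le[\![Q]\!](\widehat\sqsubseteq(X))$. By (5), $\widehat\sqsubseteq$ is included in $\le^\parallel$.

For a label $L$, let $\lambda x.H\le^\parallel\lambda x.H'$. Composing contexts gives $(\lambda x.H)L\le^\parallel(\lambda x.H')L$. By (5), each side is equivalent to its β-reduct, so $H[L/x]\le^\parallel H'[L/x]$.

All other transitions have probability $0$. Hence $\le^\parallel$ is included in $\precsim$ on closed terms. The open case follows because $M\le^\parallel N$ implies $\lambda\vec x.M\le^\parallel\lambda\vec x.N$. ∎

Tree similarity mentions neither contexts nor arguments, and it can be computed by recursion on finite normal forms. In contrast with Theorem 9, we obtain:

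**Corollary 20.** *On finite normal forms of $\Lambda_\oplus$, the relations $\precsim$, $\le^\parallel$ and $=_{\rm cxt}$ are decidable.*

### 4.5 PAS is Not Complete for Parallel Terms

The conjecture of [10] speaks of extending the calculus, so it also concerns terms that contain parallel disjunction. To define PAS on them, one must decide what their values are. We show that no choice works.

Call an *evaluation* any map that sends each closed term $P\in\Lambda_\oplus^\parallel$ to a distribution $[\![P]\!]$ on closed terms, its values, in such a way that
$$[\![P\oplus Q]\!]=\tfrac12[\![P]\!]+\tfrac12[\![Q]\!],\qquad\pi(P\vec L)=\sum_V[\![P]\!](V)\,\pi(V\vec L)\quad\text{for all closed }\vec L.\tag{6}$$
The second condition says that the values of a term account for its applicative behaviour. One example is head reduction stopped as soon as a variable or a parallel disjunction is in head position, to which the proof of Lemma 12 applies unchanged.

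Applicative similarity and bisimilarity, built from an evaluation in which values evaluate to themselves, are relations $\mathcal R$ such that
$$P\,\mathcal R\,Q\ \text{ implies }\ [\![P]\!](X)\le[\![Q]\!](\mathcal R(X))\quad\text{for all sets }X\text{ of values}.\tag{7}$$
This is their clause for the label $\tau$, as in Proposition 1. Consider the terms
$$\begin{aligned}
\mathsf{or}&\triangleq\lambda xy.\,[x\parallel y]\rightarrowtail\mathbf I,&\mathsf{fst}&\triangleq\lambda xy.\,(x\,;\mathbf I),\\
\mathsf{and}&\triangleq\lambda xy.\,(x\,;(y\,;\mathbf I)),&\mathsf{snd}&\triangleq\lambda xy.\,(y\,;\mathbf I).
\end{aligned}$$

**Theorem 21.** *The terms $M\triangleq\mathsf{or}\oplus\mathsf{and}$ and $N\triangleq\mathsf{fst}\oplus\mathsf{snd}$ are contextually equivalent in $\Lambda_\oplus^\parallel$. For every evaluation, no relation that is included in $\le^\parallel$ and satisfies (7) relates $M$ to $N$. Hence neither similarity nor bisimilarity is fully abstract for $\Lambda_\oplus^\parallel$.*

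*Proof.* Let $\vec L\lhd_{k-1}\vec L'$, padded to length at least 2. Put $a\triangleq\pi(L'_1)$, $b\triangleq\pi(L'_2)$ and $c\triangleq\pi(\mathbf IL'_3L'_4\dots)$. By $\vec L\lhd_{k-1}\vec L'$ and $\mathbf I\lhd\mathbf I$, these numbers bound $\pi_{k-1}(L_1)$, $\pi_{k-1}(L_2)$ and $\pi_{k-1}(\mathbf IL_3L_4\dots)$ respectively. Unfolding $\pi_k$ gives
$$\pi_k(M\vec L)\le\tfrac12(a\vee b)\,c+\tfrac12abc=\pi(M\vec L'),\qquad\pi_k(N\vec L)\le\tfrac12ac+\tfrac12bc=\pi(N\vec L').$$
The two right-hand sides are equal, because $(a\vee b)+ab=a+b$. So $M\lhd_nN$ and $N\lhd_nM$ for all $n$. The terms are closed, so Lemma 13 shows that they are equivalent.

Let $X$ be the support of $[\![\mathsf{or}]\!]$. We have $\pi(\mathsf{or}\,\mathbf I\,\mathbf\Omega)=\pi(\mathsf{or}\,\mathbf\Omega\,\mathbf I)=1$. By (6), $[\![\mathsf{or}]\!]$ has mass $1$, and every $V\in X$ satisfies $\pi(V\mathbf I\mathbf\Omega)=\pi(V\mathbf\Omega\mathbf I)=1$. In particular $[\![M]\!](X)\ge\frac12$.

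On the other hand, $\pi(\mathsf{fst}\,\mathbf\Omega\,\mathbf I)=\pi(\mathsf{snd}\,\mathbf I\,\mathbf\Omega)=0$. So every value of $N$ diverges on one of these two stacks, and none lies above an element of $X$ for $\le^\parallel$. Thus $[\![N]\!](\mathcal R(X))=0$ for every $\mathcal R$ included in $\le^\parallel$, and (7) fails. ∎

**Remark 1.** The counterexample shows why non-laziness is enough for Proposition 1(4) and why it stops being enough here. An hnf of $\Lambda_\oplus$ hands its arguments over to its head variable. By Lemma 16 a context can collect them and examine them repeatedly, which does the work of copying the hnf. The term $\mathsf{or}$ consumes its arguments instead, and a call-by-name context has no way to try the same value on two stacks.

## 5 Conclusion

We have proved that the contextual preorder of $\Lambda_\oplus$ is undecidable on finite normal forms, under head reduction, lazy call-by-name and call-by-value (Theorem 9). The incompleteness of PAS is therefore not a defect of its definition. Every sound technique based on finite, checkable certificates misses some valid inequality between data terms.

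For head reduction we have also identified what PAS measures. For $M,N\in\Lambda_\oplus$, Section 4 shows that the following are equivalent:

1. $M$ is applicatively simulated by $N$;
2. $M$ is below $N$ in tree similarity;
3. no tree test has a larger value on $M$ than on $N$;
4. no context with parallel disjunction converges more often on $M$ than on $N$.

This is the form in which the conjecture of [10] holds. On the whole extended calculus it is false (Theorem 21).

Two questions remain. First, with two levels of tuples of arbitrary arity, the preorder amounts to the non-negativity of sums $\sum_ic_i\prod_jp_{ij}^{w_j}$ for all $\vec w\in\mathbb N^r$, and we do not know whether this is decidable. Second, Remark 1 suggests that parallel disjunction together with a sampling primitive would make PAS fully abstract on a whole non-lazy calculus. We have not proved this.

## A Proofs of Section 4

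**Proof of Lemma 12.** An induction on $n$ shows that $\pi_n$ is invariant under replacing variables with variables. Point 1 follows by another induction on $n$. If $T=\lambda x.P$, then $\pi_{n+1}(Tz)=\pi_n(P[z/x])=\pi_n(P)=\pi_{n+1}(T)$. In the other cases, $z$ is just appended to the stack in the defining equation.

For points 2 and 3, suppose that $M$ is not an hnf. Then $M=\lambda x_1\dots x_p.\,R\vec P$, where $R$ is a β-redex or a sum. Let $M'=\lambda x_1\dots x_p.\,R'\vec P$ be its random head reduct, and write $\mathbb E$ for the average over $M'$.

Pad $\vec L$ to length at least $p$. Let $\rho$ be $\sigma$ updated by $x_i\mapsto L_i$, and let $\vec K$ be the rest of the stack. In $p$ steps, $M\sigma\vec L$ becomes $(R\vec P)\rho\,\vec K$ and $M'\sigma\vec L$ becomes $(R'\vec P)\rho\,\vec K$. The first of these terms then steps to the second. Hence, for all $n$,
$$\pi_{n+1}(M\sigma\vec L)=\mathbb E\,\pi_n(M'\sigma\vec L).\tag{8}$$

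Point 2 is trivial when $M$ is an hnf. Otherwise it follows by induction on $n$ from (8), from $[\![M]\!]=\mathbb E\,[\![M']\!]$, and from $\pi_n\le\pi_{n+1}$. Letting $n\to\infty$ gives the inequality $\le$ of point 3.

For the converse, (8) gives $\pi(M\sigma\vec L)=\mathbb E\,\pi(M'\sigma\vec L)$. Iterating $m$ times, we get $\pi(M\sigma\vec L)\ge\sum_H\mathscr D_m(H)\,\pi(H\sigma\vec L)$, where $\mathscr D_m(H)$ is the probability that $M$ reaches $H$ within $m$ steps. Let $m\to\infty$. ∎

**Proof of Lemma 13.** We have $x\lhd x$ by definition. Suppose $P\lhd P'$, $Q\lhd Q'$ and $R\lhd R'$. Let $\sigma\lhd_n\sigma'$, $1\le k\le n$ and $\vec L\lhd_{k-1}\vec L'$.

*Application.* We have $Q\sigma\lhd_{k-1}Q'\sigma'$. Apply $P\sigma\lhd_nP'\sigma'$ to the stacks $Q\sigma\,\vec L$ and $Q'\sigma'\vec L'$.

*Abstraction.* By padding, assume $\vec L=L_1\vec K$ and $\vec L'=L'_1\vec K'$. Update $\sigma$ and $\sigma'$ at $x$ with $L_1$ and $L'_1$, obtaining $\rho\lhd_{k-1}\rho'$. Then $P\rho\lhd_{k-1}P'\rho'$, so
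$$\pi_k((\lambda x.P)\sigma\,\vec L)=\pi_{k-1}(P\rho\,\vec K)\le\pi(P'\rho'\vec K')=\pi((\lambda x.P')\sigma'\vec L').$$

*Sum and parallel disjunction.* The defining equations express $\pi_k$ as a monotone function of $\pi_{k-1}(P\sigma\vec L)$ and $\pi_{k-1}(Q\sigma\vec L)$ for the sum, and of $\pi_{k-1}(P\sigma)$, $\pi_{k-1}(Q\sigma)$ and $\pi_{k-1}(R\sigma\vec L)$ for the disjunction. Each of these is at most $\pi$ of the corresponding primed term, and $\pi$ satisfies the same equations.

Reflexivity now follows by induction on terms. By induction on $\mathcal C$, $T\lhd T'$ implies $\mathcal C[T]\lhd\mathcal C[T']$. Identity substitutions and empty stacks give $\pi_n(\mathcal C[T])\le\pi(\mathcal C[T'])$ for all $n$. ∎

**Proof of Corollary 20.** By Theorem 19 and Proposition 1(4), it suffices to decide $\sqsubseteq$. Define the height of a finite normal form as the maximal nesting of argument positions in it, with $\mathbf\Omega$ and variables of height $0$.

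For a finite normal form $M$, the distribution $[\![M]\!]$ is finite, rational and computable. The arguments of the hnfs in its support are finite normal forms of smaller height. Since $\sqsubseteq$ is a fixed point, $M\sqsubseteq N$ can be decided by checking the finitely many subsets $X$ of the support of $[\![M]\!]$, once $\widehat\sqsubseteq$ is known between the two supports.

The relation $\sqsubseteq$ is reflexive and invariant under permutations of variables. So $H\,\widehat\sqsubseteq\,H'$ can be checked with any one fresh sequence $\vec z$ whose length is the larger of the two numbers of abstractions. With this choice, one of the two openings adds no argument. Each recursive call therefore compares an argument of $H$ or $H'$ with another such argument or with a variable. The larger of the two heights decreases, so the recursion terminates. ∎
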